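# Compressed Matrix Multiplication by Subtracting a Staircase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagh showed that the product of two $n\times n$ matrices with $N$ nonzero entries can be approximated in one pass and time $\tilde O(N+nb)$. The entrywise error depends only on what remains of the product after its $b$ largest entries are removed. His proof rests on fast convolution.

We give a proof that uses only hashing and schoolbook multiplication. Hash the product onto coarse grids of all aspect ratios. To read an entry, take its row sum in the first grid and subtract one cell from each of the other grids. A union bound shows that this isolates the entry. One further short lemma recovers Pagh's exact logarithmic factors in time and space. We also list the large entries without error-correcting codes, and obtain a non-adaptive form of a recent reduction of Bringmann, Fischer and Nakos.

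## 1. The theorem

Let $A\in\mathbb R^{n\times m}$ and $B\in\mathbb R^{m\times n}$ have $N$ nonzero entries in total, and let $M=AB$. The main case is $m=n$. Unequal outer dimensions are handled by padding with zeros.

The letters $e,f$ denote positions $(i,j)$. Let $T_k$ be the sum of the squares of all entries of $M$ except the $\lfloor k\rfloor$ largest in absolute value. Logarithms have base 2, and $\tilde O$ hides powers of $\log n$.

The model is Pagh's. Operations on reals and on $O(\log n)$-bit words have unit cost. A *pass* reads the nonzeros of column $\ell$ of $A$ and row $\ell$ of $B$, for $\ell=1,\dots,m$. We use standard pairwise and 4-wise independent hash functions with uniform values, which take constant space and evaluation time [14]. Different hash functions are chosen independently.

**Theorem 1 (Pagh [1]).** Let $n\ge2$, $2\le b\le n^{O(1)}$ and $d\ge1$ be integers. In one pass and time $\tilde O(d(N+mb))$, one can compute a random sketch from which any entry of a matrix $C$ can be read in time $\tilde O(d)$, such that the following hold.

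* **(a)** If $d=1$, then $\mathbb E\,C_e=M_e$ and $\operatorname{Var}C_e\le\|M\|_F^2/b$ for every $e$.
* **(b)** If $d\ge6\log n$ and $M$ has at most $b/8$ nonzero entries, then $C=M$ with probability at least $1-1/n$.
* **(c)** If $d\ge6\log n$, then for every $e$, with probability at least $1-n^{-3}$,
$$|C_e-M_e|\le4\sqrt{T_{b/16}/b}.$$
* **(d)** These guarantees can be achieved in one pass with time $O(d(N+mb\log b))$, space $O(db)$, and time $O(d)$ per entry read.

Parts (a)–(d) are Theorems 2, 5, 6 and Lemma 1 of [1]. The bound in (c) slightly improves the original $12\sqrt{T_{b/20}/b}$.

Replacing $b$ by $32b$ and taking $d=\lceil6\log n\rceil$ gives the headline statement of [1, §1.2]. In one pass, time $\tilde O(N+mb)$ and space $O(b\log n)$, all entries are obtained to within $\sqrt{T_b/(2b)}$ with high probability. In particular, a product with at most $b$ nonzeros is obtained exactly.

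## 2. Previous proofs and what is new

**Previous proofs.** Pagh [1] computes a CountSketch [9] of $AB$ by encoding each outer product as a product of polynomials and applying the FFT. Andersson and Karppa [2] substitute the fast Walsh–Hadamard transform and inherit his analysis. Theirs is the simplest earlier proof of Theorem 1 that I know.

Uffenheimer and Weinstein [3] give a simple algorithm based on Hadamard rotations. It has a Frobenius-norm guarantee, but does not give (b) or (c).

Bringmann, Fischer and Nakos [4] obtain the tail guarantee by a reduction to exact sparse multiplication. Their reduction is adaptive. It estimates the tails of the columns, approximates a multiple-choice knapsack problem, assigns a budget to each column, and then applies heavy-hitter sketches.

**What is new.** The new ingredient is formula (2) below. It shows that convolution, the main technical idea of [1], is unnecessary for the one-pass $\tilde O(N+nb)$ algorithm with guarantees (a)–(c).

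Sections 3 and 4 are the whole proof of that result. They use no polynomials, complex numbers, fast transform, recursion or adaptive step. The only probabilistic tools are pairwise independence, the union bound and Markov's inequality. The same formula gives the reduction of [4], up to logarithmic factors, in a few lines (Section 7).

**The price.** On its own, the new sketch costs a factor $O(\log b)$ more time and $O(\log^2b)$ more space than Pagh's, so it does not give (d). Section 5 proves (d) by putting the XOR sketch of [2] through the same analysis. That sketch is not new. Its fast evaluation is proved here from one classical identity, so no part of Theorem 1 rests on a cited transform algorithm.

**Other credits.** Formula (2) was suggested by the sparse-grid combination technique of numerical analysis [7, 8]. Rectangular products of many aspect ratios also occur in [5, 6], which recover an exactly sparse product in successive rounds. To my knowledge, the linear estimator (2) has not been used for matrix multiplication before.

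Section 4 is the standard CountSketch argument [9], with the product signs of [10, 1]. Section 6 adapts the dyadic search of [11, 12], which is known to match Pagh's code-based search for vectors [13].

## 3. The staircase

The error analysis does not need each entry to land in a single bucket. It needs only the following property.

Consider a random linear sketch of $n\times n$ matrices $W$ from which we can read, for each position $e$, a value
$$\rho_e(W)=\sum_f w_e(f)\,W_f .$$
Call it a **$b$-isolator** if the random weights satisfy
$$w_e(e)=1,\qquad |w_e(f)|\le1,\qquad \Pr[w_e(f)\ne0]\le1/b\quad\text{for } f\ne e. \tag{1}$$

**Lemma 2.** There is a $b$-isolator that can be applied to $W=AB$ in one pass, in time $O(N+mb\log^2b)$ and space $O(b\log^2b)$. Each $\rho_e$ can be read in time $O(\log b)$.

*Proof.* Let $L\ge0$ be the least integer with $2^L\ge(L+1)b$. Then $L=O(\log b)$ and $2^L=O(b\log b)$. Choose pairwise independent $h,g:[n]\to\{0,1\}^L$, and write $h_p,g_p$ for their first $p$ bits.

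For $q=0,\dots,L$, merge the rows of $W$ by $h_{L-q}$ and the columns by $g_q$. This gives a $2^{L-q}\times2^q$ table
$$S_q[x,y]=\sum_{i:\,h_{L-q}(i)=x}\ \ \sum_{j:\,g_q(j)=y}W_{ij}.$$
The table $S_0$ has a single column. Let $\bar g_q(j)$ be $g_q(j)$ with its last bit flipped, and define
$$\boxed{\ \rho_{ij}(W)=S_0[h(i)]-\sum_{q=1}^{L}S_q\big[h_{L-q}(i),\ \bar g_q(j)\big].\ } \tag{2}$$

*Weights.* An entry $W_{i'j'}$ is added in (2) exactly when $h(i')=h(i)$. It is subtracted in term $q$ exactly when $h_{L-q}(i')=h_{L-q}(i)$ and the *first* bit at which $g(j')$ differs from $g(j)$ is bit $q$. So it is added at most once and subtracted at most once, and its weight is $0$ or $\pm1$. There are two cases.

* Suppose $i'=i$. The entry is added, and it is subtracted again unless $g(j')=g(j)$. So its weight is $1$ if $j'=j$, and otherwise is nonzero with probability $2^{-L}$.
* Suppose $i'\ne i$. The entry is added with probability $2^{-L}$. It occurs in term $q$ with probability $2^{-(L-q)}2^{-q}=2^{-L}$ if $j'\ne j$, and never if $j'=j$. So its weight is nonzero with probability at most $(L+1)2^{-L}\le1/b$.

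This proves (1).

*Cost.* The table $S_q$ is the product of $A$ with its rows merged and $B$ with its columns merged. Accumulate it as a sum of $m$ outer products.

For each $\ell$, merge column $\ell$ of $A$ by $h$ and row $\ell$ of $B$ by $g$, giving vectors $u_\ell,v_\ell$ of length $2^L$. Adding neighbouring pairs gives all their coarser versions in time $O(2^L)$. Then add one outer product, with $2^L$ entries, to each of the $L+1$ tables. The total time is $O(N+mL2^L)$ and the space is $O(L2^L)$. ∎

Here are the weights for $L=3$, with rows and columns indexed by hash value and the target at the top left. Three rectangles of area 8 erase the rest of the target's row. What they leave behind is a thin staircase.

```
+ . . . . . . .
. - - - - - - -
. - - - . . . .
. - - - . . . .
. - . . . . . .
. - . . . . . .
. - . . . . . .
. - . . . . . .
```

## 4. Proof of Theorem 1(a)–(c)

Take any $b$-isolator. Independently, choose pairwise independent $s,t:[n]\to\{\pm1\}$, and put $\sigma(i,j)=s(i)t(j)$. Then $\mathbb E[\sigma(f)\sigma(f')]$ is $1$ if $f=f'$ and $0$ otherwise.

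Apply the isolator to $W=(\operatorname{diag}(s)A)(B\operatorname{diag}(t))$, whose entries are $\sigma(f)M_f$. Set $X_e=\sigma(e)\rho_e(W)$. Let $C_e$ be the median of $d$ independent copies of $X_e$, with all copies sketched in the same pass. Lemma 2 gives the stated $\tilde O$ time bounds.

Since $w_e(e)=1$,
$$X_e-M_e=\sigma(e)\sum_{f\ne e}w_e(f)\sigma(f)M_f .$$
This has mean zero. For any fixed set $F$ of positions with $e\notin F$, the cross terms vanish and (1) gives
$$\mathbb E\Big(\sum_{f\in F}w_e(f)\sigma(f)M_f\Big)^2=\sum_{f\in F}\mathbb E[w_e(f)^2]\,M_f^2\le\frac1b\sum_{f\in F}M_f^2. \tag{3}$$
Taking $F$ to be all positions other than $e$ proves (a).

Now let $K$ hold the positions of the $\lfloor k\rfloor$ largest entries. With probability at least $1-k/b$, the weights vanish on $K\setminus\{e\}$. The error is then, up to sign, the sum over the positions outside $K\cup\{e\}$. By (3), that sum has unconditional second moment at most $T_k/b$.

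* For (b), take $k=b/8$. Then $T_k=0$, so $\Pr[X_e\ne M_e]\le1/8$.
* For (c), take $k=b/16$. Markov's inequality and a union bound give
$$\Pr\big[|X_e-M_e|>4\sqrt{T_k/b}\,\big]\le\tfrac1{16}+\tfrac1{16}=\tfrac18 .$$

In either case the median fails only if at least $d/2$ copies fail. By a union bound over subsets of the copies, this has probability at most
$$2^d\,8^{-d/2}=2^{-d/2}\le n^{-3}.$$
This proves (c). A union bound over the $n^2$ positions proves (b). ∎

## 5. Proof of Theorem 1(d): the exact logarithms

Section 4 applies to every isolator, and a median can be found in linear time. So it suffices to prove the following.

**Lemma 3.** There is a $b$-isolator that can be applied to $W=AB$ in one pass, in time $O(N+mb\log b)$ and space $O(b)$. Each $\rho_e$ can be read in time $O(1)$.

*Proof.* Define $h,g,u_\ell,v_\ell$ as in Lemma 2, but with $L=\lceil\log b\rceil$. Write $(u*v)[z]=\sum_{x\oplus y=z}u[x]v[y]$. Store $c=\sum_\ell u_\ell*v_\ell$ and read $\rho_{ij}=c[h(i)\oplus g(j)]$.

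The weight of $(i',j')$ is $1$ if $h(i)\oplus h(i')\oplus g(j)\oplus g(j')=0$, and is $0$ otherwise. This string is uniform unless $(i',j')=(i,j)$, so (1) holds.

To compute $u*v$, split $u=(u^0,u^1)$ and $v=(v^0,v^1)$ by the first bit. Recursively compute $P_\pm=(u^0\pm u^1)*(v^0\pm v^1)$. By bilinearity,
$$u*v=(u^0*v^0+u^1*v^1,\ \ u^0*v^1+u^1*v^0)=\tfrac12\,(P_++P_-,\ \ P_+-P_-).$$
Two successive half-size calls and linear extra work take time $O(b\log b)$ and space $O(b)$. ∎

This recursion is the classical Walsh–Hadamard butterfly. The proof of Theorem 1 is complete.

## 6. Listing the large entries

Pagh also shows how to find the large entries without reading all of $C$ [1, Theorem 7], using expander codes. The following version needs no code, and the algorithm need not be told the threshold.

Call an entry *significant* if it is nonzero and $|M_e|\ge128\sqrt{T_{b/128}/b}$.

**Theorem 4.** From $O(\log^2n)$ $b$-isolators, computed in one pass, one can list at most $2b$ positions that include all significant entries with probability at least $1-1/n$. The search uses $O(b\log^2n)$ reads and other operations, and $O(b+\log n)$ working space.

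With Lemma 3, this matches Pagh's number of sketches and his $O(b\log^2n)$ search time. With Lemma 2, the search takes time $\tilde O(b)$.

*Proof.* Pad $n$ to a power of two. At level $r=0,\dots,\log n$, divide the positions into a $2^r\times2^r$ grid of square blocks. Each block above the last level has four children.

**Algorithm.** Define $W$ as in Section 4, now with 4-wise independent $s,t$. At each level, apply an isolator to the matrix of block sums of $W$. To do this, multiply each input entry by its sign and truncate its outer index to the first $r$ bits. The value read at a block $Q$ is
$$Y_Q=\sum_f w_Q(f)\sigma(f)M_f .$$
Here $w_Q=1$ on $Q$, $|w_Q|\le1$ everywhere, and $\Pr[w_Q(f)\ne0]\le1/b$ for $f\notin Q$.

Make $D=\lceil5000\ln(2n^3)\rceil$ independent copies at each level. The *score* of $Q$ is the $\lceil D/50\rceil$-th largest of its $D$ values $|Y_Q|$.

Start with the root block. At each level, score the children of the blocks kept at the previous level, and keep the $2b$ highest (all of them if there are fewer). Output the positions kept at the last level. With linear-time selection, the costs are as claimed.

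**Correctness.** We may assume that a significant entry exists. Let $\Delta>0$ be the least magnitude of one. Put $k=b/128$ and $T=T_k$, and define $K$ as in Section 4.

*Blocks containing a significant entry.* For a unit vector $a$ and 4-wise independent signs, $U=\sum_i s(i)a_i$ satisfies $\mathbb EU^2=1$ and $\mathbb EU^4=3-2\sum_i a_i^4\le3$. Let $p=\Pr[|U|\ge1/2]$. By Cauchy–Schwarz,
$$\tfrac34\le\mathbb E\big[U^2\,\mathbf 1_{|U|\ge1/2}\big]\le\sqrt{3p},$$
so $p\ge3/16$. (This is the Paley–Zygmund argument.) Hence, in absolute value, any such signed sum is at least half its largest coefficient with probability at least $3/16$.

Suppose $Q$ contains a significant entry $(i,j)$, and fix the weights. Write
$$Y_Q=\sum_{i'}s(i')a_{i'},\qquad a_{i'}=\sum_{j'}t(j')\,w_Q(i',j')M_{i'j'}.$$
With probability at least $3/16$ over $t$, we have $|a_i|\ge\Delta/2$. Given $t$, with probability at least $3/16$ over $s$, we have $|Y_Q|\ge|a_i|/2$. Thus
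$$\Pr[|Y_Q|\ge\Delta/4]\ge9/256>0.03.$$

*Quiet blocks.* Call $Q$ *quiet* if it avoids $K$ and $\sum_{f\in Q}M_f^2\le T/b$. At each level, at most $k+b\le2b$ blocks are not quiet.

For a quiet block, the weights vanish on $K$ except with probability $k/b$. As in (3), the part of $Y_Q$ outside $K$ has second moment at most $2T/b$: at most $T/b$ from inside $Q$, and at most $T/b$ from outside. Hence
$$\Pr[|Y_Q|\ge\Delta/4]\le\frac kb+\frac{32T}{b\Delta^2}\le\frac1{128}+\frac1{512}<0.01.$$

*Conclusion.* By Hoeffding's inequality, an average of $D$ independent indicators deviates from its mean by $0.01$ in a given direction with probability at most $\exp(-D/5000)\le1/(2n^3)$. There are fewer than $2n^2$ blocks. So with probability at least $1-1/n$, every block containing a significant entry scores at least $\Delta/4$, and every quiet block scores less.

In that event, at most $2b$ blocks per level score at least $\Delta/4$. By induction on the level, every block containing a significant entry is kept. ∎

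## 7. Sparse output and a non-adaptive reduction

**Corollary 5.** Let $m=n$, and let $1\le k\le n^2$ be an integer. In one pass and time $\tilde O(N+nk)$, using only schoolbook products, one can compute a matrix $\hat C$ with $O(k)$ nonzeros such that, with probability at least $1-2/n$,
$$\max_e|\hat C_e-M_e|\le\sqrt{T_k/k}.$$
Alternatively, $\hat C$ can be computed in time $\tilde O(N+n+k)$ plus $O(\log^4n)$ non-adaptive exact multiplications of $n\times n$ matrices. Each of these has at most $N$ input nonzeros and at most $k$ output nonzeros.

*Proof.* Use Lemma 2 with $b=2^{14}k$ and $d=\lceil6\log n\rceil$. Let $\hat C$ equal $C$ on the positions listed by Theorem 4, and zero elsewhere. With probability at least $1-2/n$, the list contains all significant entries and the bound of Theorem 1(c) holds at every position. Listed entries then have the required accuracy. Unlisted entries have magnitude at most $128\sqrt{T_k/b}=\sqrt{T_k/k}$.

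For the second claim, the sketches consist of $O(\log^3n)$ tables. Each has $O(k\log n)$ entries, and its side lengths are powers of two. Cut each table into $O(\log n)$ rectangular tiles with at most $k$ entries.

A tile is the product of some merged, signed rows of $A$ with some merged, signed columns of $B$. Merging never increases the number of nonzero entries, rows or columns. So, after relabelling, the factors are $n\times n$ matrices with at most $N$ nonzeros in total. They can be formed by sorting, and none depends on the result of another multiplication. ∎

Multiplying $d$ and $D$ by a constant reduces the failure probability to any fixed inverse power of $n$.

When $T_k=0$, the first claim is the exact $\tilde O(N+nk)$ algorithm announced in Pagh's abstract. His Corollary 8 prints bounds that omit the cost of maintaining the $O(\log^2n)$ sketches used in its derivation, and I claim only the form that includes this cost.

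The second claim gives the main reduction of [4] in its $\tilde O$ form. Its overhead is $\log^4n$ rather than their $\log^3n$. It needs no tail estimation, budget allocation or knapsack algorithm.
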